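# A short proof of the Richard–Tiedra de Aldecoa formula for time operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard and Tiedra de Aldecoa proved that the difference between the past and future sojourn times of a state in a large region converges to the expectation value of a time operator. We give an elementary proof. Heisenberg's equation turns a trivial bound on the integrand into an integrable one, so neither Mourre theory nor estimates of oscillatory integrals are needed. The proof uses two derivatives of the Hamiltonian instead of three, and one moment of the state instead of two.

## 1. The theorem

Let $H$ be a self-adjoint operator in a Hilbert space $\mathcal H$, with spectral measure $E^H$. Let $\Phi=(\Phi_1,\dots,\Phi_d)$ be commuting self-adjoint operators. Commutation of self-adjoint operators always means commutation of their spectral projections. Inner products are linear in the second variable. We write
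$$
D(\Phi)=\bigcap_j D(\Phi_j),\qquad \|\Phi u\|^2=\sum_j\|\Phi_ju\|^2,\qquad U(x)=e^{ix\cdot\Phi},
$$
and $A(x)=U(-x)AU(x)$ for any operator $A$ and $x\in\mathbb R^d$. We make two assumptions.

**(H1)** For some resolvent $S=(H-\omega)^{-1}$, the map $x\mapsto S(x)$ is strongly $C^2$. Each form $i[H,\Phi_j]$ on $D(H)$ defines an essentially self-adjoint operator, with closure $H_j'$.

**(H2)** The operators $H(x)$, $x\in\mathbb R^d$, commute with one another.

The commutator in (H1) has its usual meaning [ABG, §6.2], which in terms of the resolvent reads
$$
D(H)\subset D(H'_j),\qquad \partial_{x_j}S(x)\big|_{x=0}=-SH_j'S. \tag{1}
$$
The operators $H,H'_1,\dots,H'_d$ commute (Lemma 3 below), so functions of $H'=(H'_1,\dots,H'_d)$ are defined.

A real number is a *regular value* of $H$ if it lies in an open interval $I$ with
$$
\lim_{\varepsilon\searrow0}\big\|(|H'|^2+\varepsilon)^{-1}E^H(I)\big\|<\infty. \tag{2}
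$$
Let $\kappa(H)$ be the set of all other real numbers, and put
$$
\mathscr D_m=\big\{\varphi\in D(|\Phi|^m):\ \varphi=\eta(H)\varphi\ \text{ for some }\eta\in C_c^\infty(\mathbb R\setminus\kappa(H))\big\}.
$$
For a Schwartz function $f$ on $\mathbb R^d$ and $y\neq0$, set
$$
R_f(y)=\int_0^\infty\big[f(sy)-f(0)\mathbf 1_{[0,1]}(s)\big]\frac{ds}s .
$$
Differentiation under the integral shows that $R_f$ is smooth on $\mathbb R^d\setminus\{0\}$, with
$$
\partial_jR_f(y)=\int_0^\infty(\partial_jf)(sy)\,ds. \tag{3}
$$

**Theorem 1.** *Assume (H1) and (H2). Let $f$ be an even Schwartz function and let $\varphi\in\mathscr D_1$. Then*
$$
\lim_{r\to\infty}\frac12\int_0^\infty\big\langle\varphi,\big[e^{-itH}f(\Phi/r)e^{itH}-e^{itH}f(\Phi/r)e^{-itH}\big]\varphi\big\rangle\,dt=t_f(\varphi), \tag{4}
$$
*where the integral converges absolutely for each $r>0$ and*
$$
t_f(\varphi)=-\frac12\sum_j\Big\{\big\langle\Phi_j\varphi,(\partial_jR_f)(H')\varphi\big\rangle+\big\langle(\partial_jR_{\bar f})(H')\varphi,\Phi_j\varphi\big\rangle\Big\}.
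$$

Section 4 shows that, when $f(0)=1$, the limit is the expectation value of a time operator for $H$.

### Previous work

Formula (4) is the main result of Richard and Tiedra de Aldecoa [RT1, Theorem 5.5]. In addition to our hypotheses, they assume that

- $x\mapsto S(x)$ is strongly $C^3$, and the second and third commutators are essentially self-adjoint;
- $\varphi\in\mathscr D_2$;
- $f=1$ near $0$.

So Theorem 1 contains their theorem.

Their proof extends that of Tiedra de Aldecoa [T2] for $H=h(P)$. It obtains convergence of the time integral from a Mourre estimate and a limiting absorption principle. It justifies the passage to the limit by two integrations by parts in an operator-valued oscillatory integral. This requires bounds on two derivatives of the amplitude, which use the third commutator and the second moment of $\varphi$.

I know of no other proof of the general theorem. It is applied to time delay in [RT2]. A unitary analogue is proved in [ST], also using Mourre theory. For the Laplacian [GT] and the one-dimensional Friedrichs model [T1] there are arguments specific to those models. They also allow non-smooth $f$, which we do not consider.

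### What is new

The new argument is Step 3 of Section 3. After the substitution $t=rs$, the integrand of (4) is bounded uniformly in $r$ and $s$, for every even Schwartz function $f$. We show that $s^2$ times the integrand is, up to a bounded error, a sum of integrands *of the same kind*, with $f$ replaced by the even functions $y_jy_kf(y)$. The uniform bound therefore improves itself to $C/(1+s^2)$, and dominated convergence applies.

A second simplification is to replace $H$ by a bounded operator at the outset. One chain rule then settles all domain questions.

The rescaling and the use of parity in Step 2 come from [T2, RT1]. Trading a factor of time for a position operator is a classical way of proving dispersive decay. Here it is done without losing the cancellation between past and future.

We use no lemma from [RT1]. The tools are the joint spectral theorem, Stone's theorem, the uniform boundedness principle and Fourier inversion.

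## 2. A chain rule

Let $\mathcal M$ be the von Neumann algebra generated by the spectral projections of all the $H(x)$. It is strongly closed and invariant under $A\mapsto A(x)$. By (H2) it is commutative.

Let $\mathcal M^1$ consist of those $A\in\mathcal M$ for which there are bounded operators $\delta_1A,\dots,\delta_dA$ such that, for every $x\in\mathbb R^d$,
$$
\varepsilon^{-1}\big(A(\varepsilon x)-A\big)\to\sum_jx_j\,\delta_jA\quad\text{strongly as }\varepsilon\to0 .
$$
Then $\delta_jA\in\mathcal M$. Let $\mathcal M^2$ consist of those $A\in\mathcal M^1$ for which every $\delta_jA$ is in $\mathcal M^1$.

Every $B\in\mathcal M$ is normal, so $\|B^*u\|=\|Bu\|$. Hence $\mathcal M^1$ and $\mathcal M^2$ are closed under adjoints, and $\delta_j(A^*)=(\delta_jA)^*$. Since $(\delta_jS)(x)=\partial_{x_j}S(x)$, assumption (H1) gives $S\in\mathcal M^2$.

**Lemma 2.**

(a) *If $A\in\mathcal M^1$ and $u\in D(\Phi)$, then $Au\in D(\Phi)$ and $\Phi_jAu=A\Phi_ju+i(\delta_jA)u$.*

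(b) *Let $m\in\{1,2\}$, let $A=(A_1,\dots,A_n)$ be self-adjoint elements of $\mathcal M^m$, and let $G\in C^\infty(\mathbb R^n)$. Then $G(A)\in\mathcal M^m$ and*
$$
\delta_jG(A)=\sum_k(\partial_kG)(A)\,\delta_jA_k .
$$

*Proof.* (a) We have $U(-\varepsilon e_j)Au=A(\varepsilon e_j)U(-\varepsilon e_j)u$. The right side has derivative $(\delta_jA)u-iA\Phi_ju$ at $\varepsilon=0$. Now apply Stone's theorem.

(b) Fix $x$ and put $B_k=A_k(\varepsilon x)-A_k$. By uniform boundedness, $\|B_k\|=O(|\varepsilon|)$. All the $A_k$ and $B_k$ are self-adjoint and commute, so the scalar Taylor formula gives, in norm,
$$
G(A)(\varepsilon x)=G(A+B)=G(A)+\sum_k(\partial_kG)(A)B_k+O(\varepsilon^2).
$$
This proves the case $m=1$. If $m=2$, the formula for $\delta_jG(A)$ expresses it as a smooth function of the self-adjoint operators $A_k,\delta_jA_k\in\mathcal M^1$. So it lies in $\mathcal M^1$. ∎

**Lemma 3.** *The operators $H,H_1',\dots,H_d'$ commute. If $h\in C_c^\infty(\mathbb R)$, then $h(H)\in\mathcal M^2$ and $\delta_jh(H)=H_j'h'(H)$.*

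*Proof.* The subspace $\mathcal H_n=E^H([-n,n])\mathcal H$ is invariant under $\mathcal M$, and $S$ is boundedly invertible on it. By (1),
$$
H_j'=-S^{-2}\delta_jS\quad\text{on }\mathcal H_n. \tag{5}
$$
Thus $H$ and the $H_j'$ restrict to commuting bounded self-adjoint operators on $\mathcal H_n$. Their resolvents restrict to the resolvents of these restrictions. They therefore commute on the dense subspace $\bigcup_n\mathcal H_n$, which proves the first claim.

Identify $\mathbb C$ with $\mathbb R^2$, and choose $\tilde h\in C_c^\infty(\mathbb C)$ with $\tilde h(\zeta)=h(\operatorname{Re}\zeta)$ for $|\operatorname{Im}\zeta|<1$. The function $G(z)=\tilde h(\omega+1/z)$, with $G(0)=0$, vanishes near $0$ and so is smooth. Lemma 2(b), applied to $(\operatorname{Re}S,\operatorname{Im}S)$, gives $h(H)=G(S)\in\mathcal M^2$.

At $z=(\lambda-\omega)^{-1}$ with $\lambda\in\sigma(H)$, the differential of $G$ is $w\mapsto h'(\lambda)\operatorname{Re}(-z^{-2}w)$. The chain rule and (5) now give $\delta_jh(H)=H_j'h'(H)$ on each $\mathcal H_n$. Both sides are bounded, so they agree on $\mathcal H$. ∎

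## 3. Proof of Theorem 1

### Step 1. Reduction to bounded operators

Choose a compact set $J\subset\mathbb R\setminus\kappa(H)$ such that $\varphi\in\mathcal H_J:=E^H(J)\mathcal H$. By the spectral theorem, (2) says that $|H'|$ has a positive lower bound on $E^H(I)\mathcal H$. Finitely many such intervals cover $J$, so $|H'|\ge c>0$ on $\mathcal H_J$.

Take a real $h\in C_c^\infty(\mathbb R)$ with $h(\lambda)=\lambda$ near $J$, and put
$$
K=h(H)\in\mathcal M^2,\qquad V_j=\delta_jK\in\mathcal M^1 .
$$
These operators are bounded and self-adjoint. By Lemma 3, $K=H$ and $V=H'$ on the reducing subspace $\mathcal H_J$. We may therefore replace $(H,H')$ by $(K,V)$ on both sides of (4).

Any $b\in C^\infty(\mathbb R^d\setminus\{0\})$ agrees for $|y|\ge c/2$ with some $\tilde b\in C^\infty(\mathbb R^d)$. Then $b(H')=\tilde b(V)$ on $\mathcal H_J$, so by Lemma 2,
$$
b(H')\ \text{is bounded on }\mathcal H_J\text{ and preserves }\mathcal H_J\cap D(\Phi). \tag{6}
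$$
In particular $t_f(\varphi)$ is well defined, and
$$
\varphi=\sum_jV_j\psi_j,\qquad\text{where }\ \psi_j:=H_j'|H'|^{-2}\varphi\in D(\Phi). \tag{7}
$$

Write $u_t=e^{-itK}u$. Lemma 2, applied to $e^{-itK}$, gives Heisenberg's equation: for $u\in D(\Phi)$ we have $u_t\in D(\Phi)$ and
$$
\Phi_ju_t=(\Phi_ju+tV_ju)_t . \tag{8}
$$

For an even Schwartz function $g$ and $u,v\in D(\Phi)$, define the following function of $r>0$ and $s\geq0$:
$$
\Delta_g(u,v)=r\Big[\big\langle u_{-rs},\,g(\Phi/r)\,v_{-rs}\big\rangle-\big\langle u_{rs},\,g(\Phi/r)\,v_{rs}\big\rangle\Big].
$$
After the substitution $t=rs$, formula (4) becomes
$$
\lim_{r\to\infty}\frac12\int_0^\infty\Delta_f(\varphi,\varphi)\,ds=t_f(\varphi). \tag{9}
$$

### Step 2. A uniform bound and the pointwise limit

Write $g(y)=\int\hat g(x)e^{ix\cdot y}\,dx$. Since $g$ is even, $g(\Phi/r)=\int\hat g(x)U(\pm x/r)\,dx$ with either sign. Put
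$$
W=e^{irs(K(x/r)-K)},\qquad L=r\big(U(-x/r)-1\big).
$$
Because $K$ and $K(x/r)$ commute,
$$
e^{-irsK}U(-x/r)e^{irsK}=WU(-x/r),\qquad e^{irsK}U(x/r)e^{-irsK}=U(x/r)W .
$$
The difference of these two operators, multiplied by $r$, is $WL-L^*W$. Hence
$$
\Delta_g(u,v)=\int\hat g(x)\big[\langle u,WLv\rangle-\langle Lu,Wv\rangle\big]\,dx. \tag{10}
$$
The operator $W$ is unitary and $\|Lu\|\le|x|\,\|\Phi u\|$. So, for all $r$ and $s$,
$$
|\Delta_g(u,v)|\le\big(\|u\|\,\|\Phi v\|+\|\Phi u\|\,\|v\|\big)\int|x|\,|\hat g(x)|\,dx. \tag{11}
$$

Now fix $s$ and $x$, and let $r\to\infty$. Then $L\varphi\to-i(x\cdot\Phi)\varphi$. Also $W\to e^{isx\cdot V}$ strongly, because commutativity and the inequality $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$ give
$$
\big\|(W-e^{isx\cdot V})w\big\|\le s\,\big\|\big(r(K(x/r)-K)-x\cdot V\big)w\big\|\to0\qquad(w\in\mathcal H).
$$
Apply dominated convergence in (10), and use $\int ix_j\hat f(x)e^{isx\cdot V}dx=(\partial_jf)(sV)$. This gives
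$$
\lim_{r\to\infty}\Delta_f(\varphi,\varphi)=-\sum_j\Big\{\big\langle\Phi_j\varphi,(\partial_jf)(sV)\varphi\big\rangle+\big\langle(\partial_j\bar f)(sV)\varphi,\Phi_j\varphi\big\rangle\Big\}. \tag{12}
$$

### Step 3. The uniform bound improves itself

Put $\chi=\sum_j\Phi_j\psi_j$. Apply (8) to $\psi_j$, sum over $j$, use (7) and divide by $r$. For $t=\pm rs$ we obtain
$$
\pm s\,\varphi_t=\sum_j\frac{\Phi_j}{r}(\psi_j)_t-\frac1r\chi_t .
$$
Insert this in both arguments of $\langle\,\cdot\,,f(\Phi/r)\,\cdot\,\rangle$. The sign $\pm$ disappears, and the factors $\Phi_j/r$ are absorbed into $f$. With $f_j(y)=y_jf(y)$ and $f_{jk}(y)=y_jy_kf(y)$, the result is
$$
s^2\big\langle\varphi_t,f(\Phi/r)\varphi_t\big\rangle=\sum_{j,k}\big\langle(\psi_j)_t,\,f_{jk}(\Phi/r)(\psi_k)_t\big\rangle+\rho_t, \tag{13}
$$
where $\rho_t$ collects the terms containing $\chi_t$ and satisfies
$$
|\rho_t|\le\frac2r\,\|\chi\|\sum_j\|f_j\|_\infty\|\psi_j\|+\frac1{r^2}\,\|f\|_\infty\|\chi\|^2 .
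$$
Subtract (13) at $t=rs$ from (13) at $t=-rs$, and multiply by $r$:
$$
s^2\Delta_f(\varphi,\varphi)=\sum_{j,k}\Delta_{f_{jk}}(\psi_j,\psi_k)+r(\rho_{-rs}-\rho_{rs}).
$$
Each $f_{jk}$ is an even Schwartz function, so (11) applies to it. For any fixed $r_0>0$, the right side is therefore bounded uniformly in $r\ge r_0$ and $s\ge0$. Together with (11) for $f$ itself, this gives
$$
|\Delta_f(\varphi,\varphi)|\le\frac{C}{1+s^2}\qquad(r\ge r_0,\ s\ge0).
$$

The integral in (4) thus converges absolutely for every $r>0$. By dominated convergence, we may take the limit in (9) under the integral sign. It remains to integrate (12) over $s$. The integral (3) converges uniformly for $|y|\ge c$, so
$$
\int_0^\infty(\partial_jf)(sV)\varphi\,ds=(\partial_jR_f)(H')\varphi,
$$
and likewise for $\bar f$. This proves (9), and hence Theorem 1. ∎

## 4. The limit as a time operator

The proof of the main theorem is complete. For completeness, we also derive the operator interpretation of $t_f$ given in [RT1].

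**Corollary 4.** *Under the hypotheses of Theorem 1, suppose that $f(0)=1$. Then*
$$
T_f=-\tfrac12\big(\Phi\cdot\nabla R_f(H')+\nabla R_f(H')\cdot\Phi\big)
$$
*is well defined on $\mathscr D_1$, and $t_f(\varphi)=\langle\varphi,T_f\varphi\rangle$. It acts as $i\,d/dH$, in the sense that*
$$
T_f\,g(H)\varphi=g(H)T_f\varphi+ig'(H)\varphi\qquad\big(g\in C^\infty(\mathbb R),\ \varphi\in\mathscr D_1\big).
$$
*In particular, $[T_f,H]=i$ and $T_fe^{-itH}=e^{-itH}(T_f+t)$ on $\mathscr D_1$.*

*Proof.* Keep the notation of Step 1, and let $u\in\mathcal H_J\cap D(\Phi)$. For $g\in C_c^\infty(\mathbb R)$, Lemmas 2 and 3 give $g(H)u\in D(\Phi)$ and
$$
\Phi_jg(H)u=g(H)\Phi_ju+iH_j'g'(H)u. \tag{14}
$$
If $g$ is supported outside $J$, this says that $g(H)\Phi_ju=0$. Hence $\Phi_ju\in\mathcal H_J$. Together with (6), this shows that $T_f\varphi$ is a well-defined element of $\mathcal H_J$ and that $\langle\varphi,T_f\varphi\rangle=t_f(\varphi)$.

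All the vectors in the commutation relation lie in $\mathcal H_J$, so we may assume that $g$ has compact support. Then (14) gives
$$
[T_f,g(H)]\varphi=-i\,H'\cdot\nabla R_f(H')\,g'(H)\varphi .
$$
Finally, (3) gives $y\cdot\nabla R_f(y)=\int_0^\infty\frac{d}{ds}f(sy)\,ds=-1$. ∎

**Remark.** In [RT1, Proposition 5.2], the term $\nabla R_f(H')\cdot\Phi$ is replaced by
$$
\nabla R_f\big(H'/|H'|\big)\cdot\big(\Phi\,|H'|^{-1}+i(H''H')|H'|^{-3}\big),\qquad H''_{jk}=i[H_j',\Phi_k].
$$
The two expressions agree on $\mathscr D_1$. Indeed, $\nabla R_f$ is homogeneous of degree $-1$, and Lemma 2 gives
$$
|H'|^{-1}\Phi_j\varphi=\Phi_j|H'|^{-1}\varphi+i\sum_k(\delta_jV_k)H_k'|H'|^{-3}\varphi .
$$
Here $\delta_jV_k=\delta_kV_j$, by symmetry of the second derivatives of $K(x)$. By Lemma 2(a), this operator acts as $i[H_j',\Phi_k]$ on $\mathcal H_J\cap D(\Phi)$.

## References

[ABG] W. O. Amrein, A. Boutet de Monvel and V. Georgescu, *$C_0$-Groups, Commutator Methods and Spectral Theory of $N$-Body Hamiltonians*, Birkhäuser, 1996.

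[GT] C. Gérard and R. Tiedra de Aldecoa, *Generalized definition of time delay in scattering theory*, arXiv:math-ph/0609044.

[RT1] S. Richard and R. Tiedra de Aldecoa, *On a new formula relating localisation operators to time operators*, arXiv:0908.2826. Published as *A new formula relating localisation operators to time operators*, in *Spectral Analysis of Quantum Hamiltonians*, Springer Basel, 2012. Statements and numbering refer to the arXiv version.

[RT2] S. Richard and R. Tiedra de Aldecoa, *Time delay is a common feature of quantum scattering theory*, arXiv:1008.3433.

[ST] D. Sambou and R. Tiedra de Aldecoa, *Quantum time delay for unitary operators: general theory*, arXiv:1812.10718.

[T1] R. Tiedra de Aldecoa, *Time delay for dispersive systems in quantum scattering theory. I. The Friedrichs model*, arXiv:0804.1349.

[T2] R. Tiedra de Aldecoa, *Time delay for dispersive systems in quantum scattering theory*, arXiv:0810.1032.
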